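\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{asum}[defi]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qv}{\langle B\rangle}

\title{A short proof of the Feynman-Kac formula with discounting\\ under volatility uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Akhtari, Biagini, Mazzon and Oberpriller: the $G$-expectation of a discounted continuous payoff of polynomial growth is a viscosity solution of a fully nonlinear PDE. The proof combines a Markov property, obtained by comparing a random initial value with rational ones, with an expansion of the first two moments of an increment. Besides the basic rules of $G$-stochastic calculus, it needs only the two standard estimates for Lipschitz $G$-SDEs. It involves no PDE theory, backward SDEs, stopping times or It\^o's formula. The original hypotheses of smoothness and positivity of the coefficients and on exit times are not needed.
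\end{abstract}

\section{Introduction}

The purpose of this paper is to derive from first principles the Feynman-Kac formula with discounting established by Akhtari, Biagini, Mazzon and Oberpriller \cite{ABMO}. Let $B$ be a $G$-Brownian motion and let $X^{t,x}$ be a nonnegative solution of the $G$-SDE
\begin{equation}\label{eq:X}
X_s^{t,x}=x+\int_t^s f(v,X_v^{t,x})\,dv+\int_t^s g(v,X_v^{t,x})\,d\qv_v+\int_t^s h(v,X_v^{t,x})\,dB_v,\quad t\le s\le T,
\end{equation}
with Lipschitz coefficients. For a continuous payoff $\varphi$ of polynomial growth set
\begin{equation}\label{eq:u}
u(t,x):=\E_t\left[\varphi(T,X_T^{t,x})\,e^{-\int_t^TX_v^{t,x}dv}\right].
\end{equation}
If $X$ is a short rate, this is the upper price of an interest rate derivative. The main result of \cite{ABMO}, Theorem 4.28, states that $u$ is a viscosity solution of
\begin{align}
u_t+2G\left(g\,u_x+\tfrac12h^2u_{xx}\right)+f\,u_x-xu&=0\quad\text{in } Q:=(0,T)\times(0,\infty),\label{eq:PDE}\\
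u&=\varphi\quad\text{on }\big(\{T\}\times\R^+\big)\cup\big((0,T)\times\{0\}\big),\label{eq:BC}
\end{align}
where $\R^+:=[0,\infty)$.

Feynman-Kac formulas in the $G$-setting go back to Peng \cite[Section 5.3]{Peng} and to Hu, Ji, Peng and Song \cite[Theorem 4.5]{HJPS}. They are formulated through backward equations with a Lipschitz generator and a locally Lipschitz payoff, so they do not directly cover the term $xu$ or a merely continuous $\varphi$. The proof in \cite{ABMO} regularizes the PDE, applies the regularity theory of Krylov \cite{Krylov} and stops $X$ at exit times, whose quasi-continuity is taken from \cite{Liu}. It then passes to the limit twice by stability of viscosity solutions. This requires $C^{1,2}$ coefficients, a positive and convex $h$, and a condition on the exit times, see Assumptions 4.1 and 4.20 in \cite{ABMO}.

Two other routes appear in recent work on related equations. One can approximate the data, apply \cite[Theorem 4.5]{HJPS} and invoke stability, as Kim and Park \cite{KP} do for quadratic generators. This is quick to write down, but it rests on an existing Feynman-Kac formula and on the theory of $G$-BSDEs behind it. Alternatively, one can represent the $G$-expectation as the value of a control problem and apply dynamic programming and It\^o's formula, as Zhao and Zhao \cite{ZZ} do for additive noise.

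Here we keep the classical scheme, in which dynamic programming is followed by an expansion in small time, see \cite{FS} and \cite[Section 5.3]{Peng}, and we prove both steps directly. As is customary in control theory, we treat the integrated rate as a second state variable. The discount factor is then part of the payoff of a Lipschitz system. The Markov property of such a system is known for locally Lipschitz payoffs from \cite[Theorem 4.4]{HJPS}, where it is obtained by discretizing the random initial value. We avoid the discretization: the Lipschitz estimate of the flow holds simultaneously for all rational initial values outside one polar set, and this already gives the result. For the second step we bound $u$ globally by a quadratic polynomial plus a power of order greater than two. Only two moments of an increment of $X$ then have to be computed, as in Kolmogorov's derivation of the backward equation \cite{Kol}, and no localization is needed.

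We obtain the theorem without Assumptions 4.1 and 4.20 of \cite{ABMO}, together with the joint continuity of $u$ up to $x=0$. The lateral part of \eqref{eq:BC} needs an interpretation, since \cite{ABMO} defines $u$ only for $x>0$. We prove it in the usual viscosity sense of \cite{CIL}. As a statement about the limit $x\downarrow0$ it is false in general, see Remark \ref{rem:boundary}.

Section \ref{sec:G} lists the facts we use about the $G$-setting, and Section \ref{sec:PDE} fixes the notion of solution. The whole proof is in Section \ref{sec:FK} and consists of Proposition \ref{prop:markov}, Lemma \ref{lem:moments} and Theorem \ref{thm:main}. Appendix \ref{app} treats several dimensions.

\section{$G$-Setting}\label{sec:G}

We use the notation of \cite{Peng}. Fix $T>0$ and $0<\underline\sigma\le\overline\sigma$, and let $G(a):=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$. The canonical process $B$ on $\Omega_T=C_0([0,T],\R)$ is a $G$-Brownian motion under the $G$-expectation $\E$. By \cite{DHP}, $\E=\sup_{P\in\mathcal P}E^P$ for a set $\mathcal P$ of probability measures. This formula extends $\E$ and the norms $\|\xi\|_p:=\E[|\xi|^p]^{1/p}$ to Borel random variables. A set is polar if it is null for all $P\in\mathcal P$, so countable unions of polar sets are polar. Relations between random variables are meant quasi-surely (q.s.), that is, outside a polar set.

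The conditional expectation $\E_t:L_G^1(\Omega_T)\to L_G^1(\Omega_t)$ is monotone and sublinear and preserves constants. Moreover, $\E_0=\E$ and
\begin{equation}\label{eq:cond}
\big|\E_t[\xi]-\E_t[\xi']\big|\le\E_t[|\xi-\xi'|],\qquad \E_t\big[\E_s[\xi]\big]=\E_t[\xi]\quad\text{for }t\le s.
\end{equation}
We need the following rules from \cite[Chapter 3]{Peng}. Let $s=t+\delta$, $\eta\in M_G^2(t,s)$ and $m:=\sup_{v\in[t,s]}\|\eta_v\|_2$. Then $\E[\pm\int_t^s\eta_v\,dB_v]=0$ and
\begin{equation}\label{eq:int}
\Big\|\int_t^s\eta_v\,dv\Big\|_2\le m\delta,\qquad
\Big\|\int_t^s\eta_v\,d\qv_v\Big\|_2\le\overline\sigma^2m\delta,\qquad
\Big\|\int_t^s\eta_v\,dB_v\Big\|_2\le\overline\sigma m\sqrt\delta.
\end{equation}
By the definitions of $G$ and $\qv$, the increments $W:=B_s-B_t$ and $V:=\qv_s-\qv_t$ satisfy
\begin{equation}\label{eq:W}
\E[aW^2]=2G(a)\,\delta\quad\text{for }a\in\R,\qquad W^2=V+2\int_t^s(B_v-B_t)\,dB_v.
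\end{equation}

Let $\alpha,\beta,\gamma:[0,T]\times\R^n\to\R^n$ be continuous, and Lipschitz in the space variable uniformly in time. Consider
\begin{equation}\label{eq:Z}
Z_s^{t,\zeta}=\zeta+\int_t^s\alpha(v,Z_v^{t,\zeta})\,dv+\int_t^s\beta(v,Z_v^{t,\zeta})\,d\qv_v+\int_t^s\gamma(v,Z_v^{t,\zeta})\,dB_v.
\end{equation}
The next lemma is the standard consequence of Picard iteration and of the Burkholder-Davis-Gundy, Gronwall and H\"older inequalities. Throughout, $C$ denotes a constant which may change from line to line.

\begin{lemma}[Chapter 5 in \cite{Peng}, Section 4 in \cite{HJPS}]\label{lem:sde}
Let $p\ge2$ and $\zeta,\zeta'\in L_G^p(\Omega_t;\R^n)$. Equation \eqref{eq:Z} has a unique solution in $M_G^p(t,T;\R^n)$. It has continuous paths, and $Z_s^{t,\zeta}\in L_G^p(\Omega_s;\R^n)$. For $1\le q\le p$ and $t\le s\le T$,
\begin{align}
\E_t\big[|Z_s^{t,\zeta}-Z_s^{t,\zeta'}|\big]&\le C|\zeta-\zeta'|,\label{eq:lip}\\
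\E_t\big[|Z_s^{t,\zeta}-\zeta|^q\big]&\le C(1+|\zeta|^q)(s-t)^{q/2},\label{eq:mom}
\end{align}
where $C$ depends only on $p$, $T$, $G$ and the coefficients.
\end{lemma}

Uniqueness gives the flow property
\begin{equation}\label{eq:flow}
Z_T^{t,z}=Z_T^{s,\zeta}\quad\text{with }\zeta=Z_s^{t,z},\qquad t\le s\le T,\ z\in\R^n.
\end{equation}
For deterministic $z$, Picard iteration shows that $Z_T^{s,z}$ is an $L^2_G$-limit of cylinder functions of the increments of $B$ after time $s$. By the definition of $\E_s$ on cylinder functions, it follows that
\begin{equation}\label{eq:det}
\E_s\big[\Phi(Z_T^{s,z})\big]=\E\big[\Phi(Z_T^{s,z})\big]\quad\text{for Lipschitz }\Phi:\R^n\to\R.
\end{equation}

\section{Nonlinear PDEs}\label{sec:PDE}

From the theory of viscosity solutions we need only the definition. Set $\overline Q:=[0,T]\times\R^+$ and
\[
F(t,x,r,b,c):=2G\left(b\,g(t,x)+\tfrac12c\,h(t,x)^2\right)+b\,f(t,x)-xr.
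\]

\begin{defi}\label{def:visc}
A function $u\in C(\overline Q)$ is a \emph{subsolution} (\emph{supersolution}) \emph{at} $(t,x)\in[0,T)\times\R^+$ if
\[
\psi_t(t,x)+F\big(t,x,u(t,x),\psi_x(t,x),\psi_{xx}(t,x)\big)\ge0\quad(\le0)
\]
for every $\psi\in C^{1,2}(\overline Q)$ such that $u-\psi$ has a local maximum (minimum) at $(t,x)$ relative to $\overline Q$. It is a \emph{viscosity solution} of \eqref{eq:PDE}-\eqref{eq:BC} if:
\begin{enumerate}
\item it is a subsolution and a supersolution at every point of $Q$;
\item $u(T,\cdot)=\varphi(T,\cdot)$;
\item for $t\in(0,T)$, it is a subsolution at $(t,0)$ if $u(t,0)>\varphi(t,0)$, and a supersolution at $(t,0)$ if $u(t,0)<\varphi(t,0)$.
\end{enumerate}
\end{defi}

Point 3 is the Dirichlet condition in the viscosity sense, see \cite[Section 7]{CIL}.

\section{Feynman-Kac formula in the $G$-setting}\label{sec:FK}

We work under the following hypotheses, all of which are made in Theorem 4.28 of \cite{ABMO}.

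\begin{asum}\label{asum}
\begin{enumerate}
\item The functions $f,g,h:[0,T]\times\R\to\R$ are continuous in $t$ and Lipschitz in $x$, with a Lipschitz constant independent of $t$.
\item For all $t\in[0,T]$ and $x>0$, the solution $X^{t,x}$ of \eqref{eq:X} is q.s.\ nonnegative.
\item The payoff $\varphi\in C(\overline Q)$ satisfies $|\varphi(t,x)|\le C(1+x^L)$ for some $L\ge2$.
\end{enumerate}
\end{asum}

We fix $p:=L+1\ge3$. Point 2 extends to $x=0$, since \eqref{eq:lip} gives
$\E[(X_s^{t,0})^-]\le\E[|X_s^{t,0}-X_s^{t,x}|]\le Cx$ for every $x>0$.

\subsection{Markov property and small-time expansion}

\begin{prop}\label{prop:markov}
Let $Z$ solve \eqref{eq:Z}, and let $\Phi\in C(\R^n)$ satisfy $|\Phi(z)|\le C(1+|z|^L)$. Then $\Phi(Z_T^{t,z})\in L_G^1(\Omega_T)$, the function $w(t,z):=\E[\Phi(Z_T^{t,z})]$ is continuous on $[0,T]\times\R^n$ with $|w(t,z)|\le C(1+|z|^p)$, and
\begin{equation}\label{eq:markov}
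\E_s\big[\Phi(Z_T^{t,z})\big]=w(s,Z_s^{t,z}),\qquad t\le s\le T.
\end{equation}
\end{prop}

\begin{proof}
The bound on $w$ follows from \eqref{eq:mom}. Suppose first that $\Phi$ is Lipschitz, and let $\zeta\in L_G^2(\Omega_s;\R^n)$. By \eqref{eq:det}, \eqref{eq:cond} and \eqref{eq:lip}, for each $z'\in\R^n$ we have
\begin{equation}\label{eq:key}
\big|\E_s\big[\Phi(Z_T^{s,\zeta})\big]-w(s,z')\big|\le C|\zeta-z'|\quad\text{q.s.}
\end{equation}
Taking $\zeta$ deterministic shows that $w(s,\cdot)$ is Lipschitz, uniformly in $s$. For general $\zeta$, inequality \eqref{eq:key} holds for all $z'\in\mathbb Q^n$ outside a single polar set. At each $\omega$ outside this set we let $z'\to\zeta(\omega)$ and obtain $\E_s[\Phi(Z_T^{s,\zeta})]=w(s,\zeta)$. By \eqref{eq:flow}, the choice $\zeta=Z_s^{t,z}$ gives \eqref{eq:markov}. Taking expectations in \eqref{eq:markov} and using \eqref{eq:mom}, we get
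\[
|w(t,z)-w(s,z)|\le\E\big[|w(s,Z_s^{t,z})-w(s,z)|\big]\le C(1+|z|)\sqrt{s-t},
\]
so $w$ is continuous.

For general $\Phi$ we have $\Phi(z)=o(|z|^p)$ as $|z|\to\infty$. Cutting off outside a large ball and mollifying, we find for each $\epsilon>0$ a Lipschitz function $\Phi^\epsilon$ with $|\Phi(z)-\Phi^\epsilon(z)|\le\epsilon(1+|z|^p)$. If $w^\epsilon$ is the associated function, \eqref{eq:mom} gives
\begin{equation}\label{eq:approx}
|w(t,z)-w^\epsilon(t,z)|\le\big\|\Phi(Z_T^{t,z})-\Phi^\epsilon(Z_T^{t,z})\big\|_1\le C\epsilon(1+|z|^p).
\end{equation}
Hence $\Phi(Z_T^{t,z})\in L_G^1(\Omega_T)$ and $w$ is continuous. By \eqref{eq:approx}, \eqref{eq:cond} and \eqref{eq:mom}, the two sides of \eqref{eq:markov} for $\Phi^\epsilon$ converge in $\|\cdot\|_1$ to those for $\Phi$.
\end{proof}

\begin{lemma}\label{lem:moments}
Fix $(t,x)\in[0,T)\times\R$ and let $f_0,g_0,h_0$ be the values of $f,g,h$ at $(t,x)$. Set $\Delta:=X_{t+\delta}^{t,x}-x$. Then for all $b,c,K\in\R$, as $\delta\downarrow0$,
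\[
\E\left[b\Delta+\tfrac12c\Delta^2+K|\Delta|^p\right]=\left(bf_0+2G\left(bg_0+\tfrac12ch_0^2\right)\right)\delta+o(\delta).
\]
\end{lemma}

\begin{proof}
For random variables depending on $\delta$, write $\xi\simeq\xi'$ if both $\E[\xi-\xi']$ and $\E[\xi'-\xi]$ are $o(\delta)$. By sublinearity, this equivalence relation is preserved by linear combinations and implies $\E[\xi]=\E[\xi']+o(\delta)$. It ignores integrals with respect to $B$ and terms whose norm $\|\cdot\|_1$ is $o(\delta)$. In particular, $|\Delta|^p\simeq0$ by \eqref{eq:mom}, and $V\simeq W^2$ by \eqref{eq:W}, where $s=t+\delta$.

For $\phi=f,g,h$, Assumption \ref{asum} and \eqref{eq:mom} give $\sup_{v\in[t,s]}\|\phi(v,X_v^{t,x})-\phi(t,x)\|_2\to0$. Thus \eqref{eq:X} and \eqref{eq:int} yield
\[
\Delta\simeq f_0\delta+g_0V\simeq f_0\delta+g_0W^2\qquad\text{and}\qquad\|\Delta-h_0W\|_2=o(\sqrt\delta).
\]
The second relation implies $\|\Delta^2-h_0^2W^2\|_1\le\|\Delta-h_0W\|_2\,\|\Delta+h_0W\|_2=o(\delta)$. Therefore
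\[
b\Delta+\tfrac12c\Delta^2+K|\Delta|^p\simeq bf_0\delta+\left(bg_0+\tfrac12ch_0^2\right)W^2,
\]
and the first formula in \eqref{eq:W} finishes the proof.
\end{proof}

\subsection{Feynman-Kac formula for payoffs of polynomial growth}

\begin{theorem}\label{thm:main}
Under Assumption \ref{asum}, formula \eqref{eq:u} defines a deterministic continuous function $u$ of polynomial growth on $\overline Q$. It satisfies $u(T,\cdot)=\varphi(T,\cdot)$, and it is a subsolution and a supersolution at every point of $[0,T)\times\R^+$. In particular, $u$ is a viscosity solution of \eqref{eq:PDE}-\eqref{eq:BC}.
\end{theorem}

\begin{proof}
Set $Y_s^{t,x}:=\int_t^sX_v^{t,x}dv$. The pair $Z_s^{t,(x,y)}:=(X_s^{t,x},\,y+Y_s^{t,x})$ solves \eqref{eq:Z} with the Lipschitz coefficients $\alpha=(f,x)$, $\beta=(g,0)$ and $\gamma=(h,0)$. We apply Proposition \ref{prop:markov} to
\[
\Phi(x,y):=\varphi(T,x^+)\,e^{-y^+}.
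\]
For $x,y\ge0$ both components of $Z$ stay nonnegative. Hence $w(t,x,y)=e^{-y}w(t,x,0)$, and \eqref{eq:markov} with $s=t$ gives $u(t,x)=w(t,x,0)$. So $u$ is deterministic and continuous, $|u(t,x)|\le C(1+x^p)$, and \eqref{eq:markov} reads
\begin{equation}\label{eq:dpp}
\E_s\left[\varphi(T,X_T^{t,x})\,e^{-Y_T^{t,x}}\right]=e^{-Y_s^{t,x}}u(s,X_s^{t,x}),\qquad t\le s\le T.
\end{equation}
The terminal condition is immediate from \eqref{eq:u}.

Fix $(t,x)\in[0,T)\times\R^+$, put $s=t+\delta$ and drop the superscripts. Taking expectations in \eqref{eq:dpp} gives $u(t,x)=\E[e^{-Y_s}u(s,X_s)]$. Since $y\mapsto e^{-y}$ is $1$-Lipschitz on $\R^+$, by \eqref{eq:int} and \eqref{eq:mom} we have
\[
\big|u(t,x)-e^{-x\delta}\,\E[u(s,X_s)]\big|\le\|Y_s-x\delta\|_2\,\|u(s,X_s)\|_2=O(\delta^{3/2}).
\]
Consequently,
\begin{equation}\label{eq:expansion}
\E[u(t+\delta,X_{t+\delta})]=u(t,x)+xu(t,x)\,\delta+o(\delta).
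\end{equation}

Let $u-\psi$ have a local maximum at $(t,x)$ relative to $\overline Q$, and let $a,b,c$ be the values of $\psi_t,\psi_x,\psi_{xx}$ there. Fix $\epsilon>0$. We claim that there are $\rho\in(0,T-t)$ and $K>0$ such that
\begin{equation}\label{eq:taylor}
u(t+\delta,x')\le u(t,x)+(a+\epsilon)\delta+b(x'-x)+\tfrac12(c+\epsilon)(x'-x)^2+K|x'-x|^p
\end{equation}
for all $\delta\in[0,\rho]$ and all $x'\ge0$. Indeed, for $\rho$ small and $|x'-x|\le\rho$ this follows from Taylor's formula for $\psi$, even without the last term. For $|x'-x|>\rho$ all the other terms are bounded in absolute value by a constant times $|x'-x|^p$, so it suffices to take $K$ large.

We insert $x'=X_{t+\delta}\ge0$ in \eqref{eq:taylor} and take expectations. Using \eqref{eq:expansion} on the left and Lemma \ref{lem:moments} on the right, we get
\[
0\le\big(a+\epsilon+F(t,x,u(t,x),b,c+\epsilon)\big)\,\delta+o(\delta).
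\]
Dividing by $\delta$ and letting first $\delta$ and then $\epsilon$ go to zero shows that $u$ is a subsolution at $(t,x)$. At a local minimum, \eqref{eq:taylor} holds with the inequality reversed and with $-\epsilon,-K$ in place of $\epsilon,K$. Since \eqref{eq:expansion} and Lemma \ref{lem:moments} are equalities, and the latter allows all real $b,c,K$, the same computation shows that $u$ is a supersolution.
\end{proof}

The next corollary recovers Proposition 4.29 and Theorem 4.27 of \cite{ABMO}, the latter with a rate.

\begin{cor}
Let Assumption \ref{asum} hold.
\begin{enumerate}
\item The process $e^{-\int_t^sX_v^{t,x}dv}\,u(s,X_s^{t,x})$, $s\in[t,T]$, is a $G$-martingale.
\item For $\epsilon\in(0,1)$, let $\varphi^\epsilon\in C(\overline Q)$ satisfy $|\varphi^\epsilon-\varphi|\le\epsilon$ for $x\le2/\epsilon$ and be constant in $x$ for $x\ge2/\epsilon$. Then the viscosity solution $u^\epsilon$ given by Theorem \ref{thm:main} for the payoff $\varphi^\epsilon$ satisfies $|u^\epsilon(t,x)-u(t,x)|\le C\epsilon(1+x^p)$.
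\end{enumerate}
\end{cor}

\begin{proof}
Point 1 follows from \eqref{eq:dpp} and \eqref{eq:cond}. For Point 2, note that $|\varphi^\epsilon-\varphi|\le Cx^L\le C\epsilon x^p$ for $x>2/\epsilon$. Hence $|\varphi^\epsilon-\varphi|\le C\epsilon(1+x^p)$ on $\overline Q$, and we conclude by \eqref{eq:mom}.
\end{proof}

\begin{remark}\label{rem:boundary}
The condition $u=\varphi$ at $x=0$ cannot be required as a limit, because $u$ depends on $\varphi$ only through $\varphi(T,\cdot)$. Take $f=g=0$, $h(t,x)=x$ and $\varphi(t,x)=T-t$. Then $X^{t,x}>0$ for $x>0$ and $\sup_s|\log(X_s^{t,x}/x)|\le2\sup_s|B_s|+\overline\sigma^2T/2$. So all hypotheses of \cite{ABMO} hold, including the one on exit times, but $u\equiv0$ while $\varphi(t,0)>0$ for $t<T$.

More generally, if $f,g,h$ vanish at $x=0$, then $X^{t,0}\equiv0$ and Theorem \ref{thm:main} gives $\lim_{x\downarrow0}u(t,x)=\varphi(T,0)$. In this case \eqref{eq:BC} holds pointwise exactly when $\varphi(\cdot,0)$ is constant, as for a call option in the Dothan model. Finally, if one simply defines $u:=\varphi$ at $x=0$, the assertion of \cite{ABMO} reduces to Points 1 and 2 of Definition \ref{def:visc}, which Theorem \ref{thm:main} contains.
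\end{remark}

\appendix
\section{Several state variables and a $d$-dimensional $G$-Brownian motion}\label{app}

Let $B$ be $d$-dimensional, with $G(A)=\frac12\E[AB_1\cdot B_1]$ for symmetric matrices $A$. Let $f$, $g^{ij}=g^{ji}$ and $h^i$ map $[0,T]\times\R^n$ to $\R^n$ and be continuous, and Lipschitz in $x$ uniformly in $t$. Consider
\[
dX_s=f(s,X_s)\,ds+\sum_{i,j}g^{ij}(s,X_s)\,d\langle B^i,B^j\rangle_s+\sum_ih^i(s,X_s)\,dB^i_s,\qquad X_t=x.
\]
The last component $X^n$ is the short rate, and we set $E:=\R^{n-1}\times\R^+$. For $b\in\R^n$ and a symmetric $n\times n$ matrix $c$, define the symmetric $d\times d$ matrix $A(b,c)$ by $A_{ij}(b,c):=b\cdot g^{ij}+\frac12\,ch^i\cdot h^j$. The case $n=2$ of the following result covers the model with a risky asset and a short rate in Appendix B of \cite{ABMO}.

\begin{theorem}
Assume that $X^n\ge0$ q.s.\ whenever $x_n>0$, and let $\varphi\in C(E)$ have polynomial growth. Then $u(t,x):=\E_t[\varphi(X_T)e^{-\int_t^TX^n_vdv}]$ is continuous on $[0,T]\times E$, $u(T,\cdot)=\varphi$, and $u$ is a subsolution and a supersolution of
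\[
u_t+2G\big(A(Du,D^2u)\big)+f\cdot Du-x_nu=0
\]
at every point of $[0,T)\times E$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:sde} holds for every $d$, by the same references, and hence so does Proposition \ref{prop:markov}. In the proof of Lemma \ref{lem:moments}, the difference between $W^iW^j$ and the increment of $\langle B^i,B^j\rangle$ is a sum of integrals with respect to $B$. Therefore, componentwise,
\[
\Delta\simeq f_0\delta+\sum_{i,j}g_0^{ij}W^iW^j\qquad\text{and}\qquad\Big\|\Delta-\sum_ih_0^iW^i\Big\|_2=o(\sqrt\delta).
\]
It follows that $b\cdot\Delta+\frac12c\Delta\cdot\Delta+K|\Delta|^p\simeq b\cdot f_0\,\delta+A(b,c)W\cdot W$, whose expectation is $\big(b\cdot f_0+2G(A(b,c))\big)\delta$. The proof of Theorem \ref{thm:main} now applies with $Y_s=\int_t^sX_v^ndv$, with $\Phi(x,y)=\varphi(x_1,\dots,x_{n-1},x_n^+)e^{-y^+}$, and with $c\pm\epsilon I$ in place of $c\pm\epsilon$.
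\end{proof}

\end{document}
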